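\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Dimensions of complete frameworks in $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least dimension of an $\ell_p$ space which contains every $n$-point
subset of $L_p$ isometrically is determined, for large $n$, exactly when
$p=1$ and up to an absolute additive constant for every other finite
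$p\neq2$. For $p=1$ it is $\binom n2-1$, which disproves the conjectured
value $\binom{n-2}2$. For $1<p<\infty$, $p\neq 2$, it lies between
$\binom n2-66$ and $\binom n2-1$. The lower bounds are obtained by splitting
a space of stresses into its symmetric and anti-symmetric parts.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of coordinates needed to realise a complete
bar-joint framework whose bars are measured in an $\ell_p$ norm. For
$1\le p<\infty$, let $m_p(n)$ be the least $d$ such that every set of $n$
points in $L_p$ embeds isometrically in $\ell_p^d=(\bR^d,\|\cdot\|_p)$. In the
Euclidean case $m_2(n)=n-1$. The main results are that
\[
m_1(n)=\binom n2-1\qquad\text{for all } n\ge600,
\]
and that, for each $1<p<\infty$ with $p\ne2$ and all sufficiently large $n$,
\[
\binom n2-66\ \le\ m_p(n)\ \le\ \binom n2-1 .
\]

The problem of finding $m_1(n)$ goes back to Witsenhausen \cite{wit}. Ball
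\cite{ball} derived the bound $m_p(n)\le\binom n2$ for all $p$ from
Carath\'eodory's theorem. He also proved the lower bounds
\[
m_1(n)\ge\binom{n-2}2,\qquad m_p(n)\ge\binom{n-1}2\quad(1<p<2),
\]
and left the range $p>2$ open. The first of these bounds is attained for $n=5$
and $n=6$, and it has been conjectured to be attained for all $n\geq5$ (see
\cite[Sect.~11.2]{dl}). The number $m_p(n)$ is also the value on the complete
graph of the realisability parameter considered in \cite{fhjv}. It is
essential that distances be preserved exactly: a recent preprint \cite{oai}
shows that, for $1<p<\infty$, dimension $n^{o(1)}$ suffices once any fixed
distortion greater than $1$ is allowed.

The article has three aims. The first, pursued in Section~\ref{Sect:orbit}, is
to reduce lower bounds for $m_p(n)$ to the rank of a matrix whose size does
not grow with $n$. As in \cite{ball}, we look for a face of the cone of $p$th
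powers of distances which has finitely many extreme rays. (The same principle
is used for moment problems; see \cite{dk}.) The codimension of such a face is
the dimension of a space of stresses. To control this space we borrow the idea
which Kitson and Schulze \cite{ks} applied to reflection frameworks in normed
spaces: split the edge space into a symmetric and an anti-symmetric part under
an involution, and study the two parts separately by means of orbit matrices.
For the Euclidean origins of this idea see \cite{kg,sch}. Our involution
exchanges two vertices, a device which is also familiar from the study of
facets of the cut cone \cite{dl}.

The second aim is to determine $m_1(n)$ for large $n$, and so to disprove the
conjecture above. In Section~\ref{Sect:one} a hypermetric inequality is
constructed which defines a facet of the cut cone and whose cuts cross in
pairs. No two of these cuts can share a coordinate.

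The third aim is to show that the Carath\'eodory bound is sharp, up to an
additive constant, for all remaining $p\ne2$. This is done in
Section~\ref{Sect:p}. The equality case of Clarkson's inequality readily gives
lower bounds of order $n^2$, and no novelty is claimed for that order of
growth. However, a construction which imposes an equality at every vertex
loses a dimension at every vertex. We impose such equalities on twelve vertices
only, and govern all of the others by a single symmetric inequality. The exact
value of $m_p(n)$ for a given $p>1$, $p\neq2$, is not determined here.

\section{Symmetric faces of the $\ell_p$ cone}\label{Sect:orbit}

Throughout, $(V,E)$ is the complete graph on $n\ge3$ vertices and
$1\le p<\infty$. Define
\[
f:\bR^V\to\bR^E,\qquad x\mapsto(|x_u-x_v|^p)_{uv\in E},
\]
and let $\cC$ be the convex cone generated by $f(\bR^V)$. If a placement of $V$
in $\ell_p^d$ has coordinate functions $x^1,\dots,x^d\in\bR^V$, then the $p$th
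powers of its edge lengths form the vector $f(x^1)+\dots+f(x^d)$. The cone
$\cC$ has a compact base and is therefore closed, so it also contains the
corresponding vector for every placement in $L_p$. Thus $m_p(n)$ is the least
$d$ such that every element of $\cC$ is a sum of $d$ values of $f$.

\subsection{Faces and dimension counts}

The following small improvement of the Carath\'eodory bound is included for
completeness. For $p=1$ it is due to Fichet (see \cite[Sect.~11.2]{dl}).

\begin{lemma}\label{lem:upper}
$m_p(n)\le\binom n2-1$.
\end{lemma}

\begin{proof}
The non-constant vectors $x\in\bR^V$ form a connected set. The vectors $f(x)$,
scaled so that their entries sum to $1$, therefore form a compact connected
subset of an affine space of dimension $|E|-1$. Fenchel's theorem (see
\cite{hr}) states that each point in the convex hull of a compact connected
subset of $\bR^m$ is a convex combination of $m$ points of the set.
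\end{proof}

\begin{definition}
A non-empty set $Z\subset\bR^V$ is \emph{facial} if, whenever
$f(x^1)+\dots+f(x^d)\in\cone f(Z)$, each $f(x^i)$ is a non-negative multiple of
an element of $f(Z)$.
\end{definition}

\begin{lemma}\label{lem:count}
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is finite and facial then $m_p(n)\ge\dim\vspan f(Z)$.
\item For all small $\tau>0$, let $Z_\tau$ be facial and let
$\Lambda_\tau:\bR^E\to\bR^E$ be linear. Suppose that the vectors in
$\Lambda_\tau f(Z_\tau)$ all have entry $1$ at a fixed edge, and that
$\Lambda_\tau f(Z_\tau)$ converges in the Hausdorff metric to a finite set $Q$
as $\tau\to0$. Then $m_p(n)\ge\dim\vspan Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is a finite set then $\cone Q$ is not covered by finitely many proper
subspaces of $\vspan Q$. Hence some $y\in\cone Q$ is not a linear combination
of fewer than $\dim\vspan Q$ elements of $Q$. Taking $Q=f(Z)$ proves $(i)$.

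For $(ii)$, scale $y$ so that $y\in\conv Q$, and choose
$\rho_\tau\in\conv f(Z_\tau)$ with $\Lambda_\tau\rho_\tau\to y$. Since $Z_\tau$
is facial, $\Lambda_\tau\rho_\tau$ is a non-negative combination of $m_p(n)$
elements of $\Lambda_\tau f(Z_\tau)$. The entry at the fixed edge shows that the
coefficients sum to $1$. Passing to a subsequence, $y$ is a convex combination
of $m_p(n)$ elements of $Q$.
\end{proof}

\subsection{Symmetric and anti-symmetric stresses}

From now on $V$ is the disjoint union of a set $A$ of \emph{anchors} and a set
$K=\{1,\dots,k\}$ with $k\ge4$. The group $\Sym(K)$ acts on $V$, fixing $A$,
and so it acts on $\bR^E$. A vector or a set is \emph{invariant} if it is
preserved by this action. A vector $\omega\in\bR^E$ is \emph{symmetric} if the
transposition $\pi=(1\,2)$ fixes it, and \emph{anti-symmetric} if
$\pi\omega=-\omega$. A \emph{stress} for a set $Q\subset\bR^E$ is an element of
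$Q^\perp$.

The next lemma is an instance of the decomposition of the edge space in
\cite[Lemma~1]{ks}. That decomposition does not require the involution to act
freely on the vertices.

\begin{lemma}\label{lem:split}
If $Q$ is invariant and has no non-zero anti-symmetric stress, then every
stress for $Q$ is invariant.
\end{lemma}

\begin{proof}
Each stress $\omega$ is the sum of the symmetric stress
$\frac12(\omega+\pi\omega)$ and the anti-symmetric stress
$\frac12(\omega-\pi\omega)$. So $\pi$ acts trivially on the invariant space
$Q^\perp$. The same is then true of the conjugates of $\pi$, and these generate
$\Sym(K)$.
\end{proof}

\subsection{The anti-symmetric orbit matrix}

A vector $y\in\bR^E$ is \emph{two-valued} if there exist a set $P\subset K$ of
size $j$ with $2\le j\le k-2$, a number $\delta>0$ and vectors
$\phi^+,\phi^-\in\bR^A$ with the following properties.
\begin{enumerate}
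\item For $u,v\in K$, the entry $y_{uv}$ is $\delta$ if exactly one of $u,v$
lies in $P$, and is $0$ otherwise.
\item For $v\in K$, the vector $(y_{va})_{a\in A}$ is $\phi^+$ if $v\in P$, and
is $\phi^-$ otherwise.
\end{enumerate}

\begin{definition}
Let $Q$ be a finite non-empty invariant set of two-valued vectors. An
\emph{anti-symmetric orbit matrix} $O(Q)$ has $|A|+1$ columns and has one row
\[
\big(\,\phi^+-\phi^-,\ \ (k-2j)\delta\,\big)
\]
for each $\Sym(K)$-orbit in $Q$.
\end{definition}

Replacing $P$ by its complement merely changes the sign of a row.

\begin{proposition}\label{prop:orbit}
If the columns of $O(Q)$ are linearly independent, then every stress for $Q$ is
invariant.
\end{proposition}

\begin{proof}
Let $\omega$ be an anti-symmetric stress. It vanishes on each edge fixed by
$\pi$, and $\omega_{1v}=-\omega_{2v}=:c_v$ for $v\neq1,2$. For $y\in Q$ with
$1\in P$ and $2\notin P$, the equation $\langle\omega,y\rangle=0$ reads
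\[
\sum_{a\in A}c_a(\phi_a^+-\phi_a^-)
+\delta\Big(\sum_{v\in K\setminus P,\ v\ne2}c_v-\sum_{v\in P,\ v\neq1}c_v\Big)=0 .
\]
Given distinct $u,v\in K\setminus\{1,2\}$, we may choose $y$ so that also
$u\in P$ and $v\notin P$. Exchanging $u$ and $v$ and subtracting gives
$c_u=c_v$. Denote this common value by $c$. The displayed equations now say that
$((c_a)_{a\in A},c)$ lies in the kernel of $O(Q)$. Thus $\omega=0$, and
Lemma~\ref{lem:split} applies.
\end{proof}

\section{Complete frameworks in $\ell_1$ spaces}\label{Sect:one}

In this section $p=1$ and $|A|=150$. The sum of a function $b$ over a set $S$
is written $b(S)$. For $T\subset A$, let $z(T)\in\{\pm1\}^A$ be the vector
which equals $1$ precisely on $T$.

\subsection{Residues for the anchors}

\begin{lemma}\label{lem:residues}
There exist an odd prime $\beta$ and a map $c:A\to\bZ_\beta$ with $c(A)=1$ such
that the following hold.
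\begin{enumerate}[label=(\roman*)]
\item There is no partition of $A$ into three non-empty parts whose sums are
$0,0,1$ or $1,1,-1$.
\item Let $\cT$ be the family of non-empty sets $T\subset A$ with $c(T)=0$.
No non-zero real multilinear polynomial of degree at most $2$ vanishes at
$z(T)$ for all $T\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime with $2\cdot3^{75}\le\beta\le4\cdot3^{75}$, and choose $c$
uniformly at random subject to $c(A)=1$. For an ordered partition of $A$ into
three non-empty parts, the first two sums are independent and uniform. So $(i)$
fails with probability at most $2\cdot3^{150}\beta^{-2}\le\frac12$.

For a non-empty proper subset $T$ of $A$, the event $c(T)=0$ has probability
$\beta^{-1}$. If $T$ and $T'$ are distinct such sets and are not complementary,
then the indicator vectors of $T$, $T'$ and $A$ are linearly independent over
$\bZ_\beta$, and so the two events are independent. If they are complementary
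then the events are exclusive, and have covariance $-\beta^{-2}$.

Put $\mu=2^{150}/\beta$ and, for $L\subset A$, let
\[
X_L=\sum_{T\in\cT}\ \prod_{a\in L}z(T)_a .
\]
The variance of $X_L$ is at most
$2^{150}(\beta^{-1}-\beta^{-2})+2^{150}\beta^{-2}=\mu$. Its mean is within
$2/\beta$ of $\mu$ if $L=\emptyset$, and within $2/\beta$ of $0$ otherwise.

There are $D=1+150+\binom{150}2=11326$ multilinear monomials of degree at most
$2$. As functions on $\cT$ they have Gram matrix
$\Gamma=(X_{L\triangle L'})_{|L|,|L'|\le2}$. The expected squared Frobenius norm
of $\Gamma-\mu I$ is at most $D^2(\mu+1)\le2D^2\mu$. If $\Gamma$ is singular
then this squared norm is at least $\mu^2$. By Markov's inequality, $(ii)$ fails
with probability at most
\[
2D^2/\mu\le8D^2(3/4)^{75}<\tfrac12,
\]
since $16D^2<2.1\times10^9$ and $(4/3)^{75}>2.3\times10^9$.
\end{proof}

\subsection{Existence of frameworks of maximum dimension}

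\begin{theorem}[Dimension in $\ell_1$]\label{thm:one}
If $n\ge600$ then $m_1(n)=\binom n2-1$.
\end{theorem}

\begin{proof}
Let $\beta$, $c$ and $\cT$ be as in Lemma~\ref{lem:residues}. Since
$k=n-150\ge3|A|$, there are integers $b_a>2\beta$ with
$b_a\equiv c(a)\pmod\beta$ and $b(A)=\beta k+1$. Indeed, take representatives in
$(2\beta,3\beta]$ and add a non-negative multiple of $\beta$ to one of them. Put
$b_v=-\beta$ for $v\in K$, so that $b(V)=1$, and define
\[
\omega^0=(b_ub_v)_{uv\in E},\qquad
Z=\{1_S:\emptyset\ne S\subset V,\ b(S)=0\}.
\]
The sets $S$ occurring here are those of the form $T\cup P$, where $T\in\cT$ and
$P$ is a subset of $K$ of size $j=b(T)/\beta$. For each $T\in\cT$, both $T$ and
$A\setminus T$ are non-empty, and so $2\le j\le k-2$.

We first show that $Z$ is facial. For every $S\subset V$ we have the hypermetric
inequality (see \cite{dl}),
\[
\langle\omega^0,f(1_S)\rangle=b(S)(1-b(S))\le0 .
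\]
Each $f(x)$ is a positive combination of the vectors $f(1_S)$, where $S$ ranges
over the non-empty proper sets of the form $\{v:x_v>t\}$. Hence
$\langle\omega^0,f(x)\rangle\le0$. If $f(x)$ is a term of a sum which lies in
$\cone f(Z)$ then equality holds, and so $b(S)\in\{0,1\}$ for each of these sets.

Suppose there are two such sets, $S\subsetneq S'$. Then $S$, $S'\setminus S$ and
$V\setminus S'$ are non-empty and have sums $0,0,1$ or $1,1,-1$, in some order.
Each of them meets $A$, because a non-empty subset of $K$ has sum at most
$-\beta$. Reducing modulo $\beta$ contradicts Lemma~\ref{lem:residues}$(i)$. Thus
$x$ takes at most two values. Since $f(1_S)=f(1_{V\setminus S})$, it follows that
$Z$ is facial.

The set $Q=f(Z)$ is invariant and consists of two-valued vectors. Let
$S=T\cup P$ be as above, and write $z=z(T)$ and
$b\cdot z=\sum_{a\in A}b_az_a$. Then
\begin{equation}\label{eq:j}
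\beta(2j-k)=b\cdot z+1 ,
\end{equation}
and so the corresponding row of $O(Q)$ is $-(z,\ \beta^{-1}(b\cdot z+1))$. By
Lemma~\ref{lem:residues}$(ii)$, the functions $1$ and $z_a$, $a\in A$, are
linearly independent on $\cT$. Hence the columns of $O(Q)$ are independent, and
by Proposition~\ref{prop:orbit} every stress for $Q$ is invariant.

Let $\omega$ be a stress. Subtracting a multiple of the stress $\omega^0$, we may
assume that $\omega$ vanishes on the edges within $K$. Let $\omega_a$ be its
common value on the edges from $a\in A$ to $K$. The set $S$ separates $a$ from
exactly $\frac12(k-z_a(2j-k))$ vertices of $K$. So, by \eqref{eq:j},
\[
\sum_{\{a,a'\}\subset A}\omega_{aa'}(1-z_az_{a'})
+\sum_{a\in A}\omega_a\big(k-\beta^{-1}z_a(b\cdot z+1)\big)=0
\]
for all $T\in\cT$. After substituting $z_a^2=1$, the left side is a multilinear
polynomial of degree at most $2$, and so it is the zero polynomial. Its terms of
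degree one give $\omega_a=0$, and its terms of degree two then give
$\omega_{aa'}=0$.

Thus $Q^\perp$ is spanned by $\omega^0$, and $\dim\vspan Q=\binom n2-1$. The
theorem follows from Lemmas~\ref{lem:upper} and \ref{lem:count}$(i)$.
\end{proof}

\section{Complete frameworks in $\ell_p$ spaces with $p>1$}\label{Sect:p}

In this section $1<p<\infty$, $p\ne2$, and $q=p-1$. We write
$t^{\langle\alpha\rangle}=\sgn(t)|t|^\alpha$. The scalar form of Clarkson's
inequality \cite{cl,lam} states that, for $s,t\in\bR$, the quantity
\begin{equation}\label{eq:clarkson}
|s+t|^p+|s-t|^p-2^{q}(|s|^p+|t|^p)
\end{equation}
is non-negative if $p<2$ and non-positive if $p>2$, and that it vanishes exactly
when $|s|=|t|$.

\subsection{Patterns and minimisers}

The set $A$ now consists of four \emph{base anchors} and eight \emph{switches},
so $k=n-12$. The switches are numbered $1,\dots,8$ and are grouped into four
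consecutive pairs. A \emph{pattern} is a vector $w\in\{0,1\}^8$ whose support is
contained in one pair. There are thirteen patterns. Each is identified with the
placement of $A$ in $\bR$ which puts the base anchors at $-1,0,\frac12,1$ and
puts the $l$th switch at $w_l$. Let $f_A$ denote the restriction of $f$ to the
edges within $A$.

\begin{lemma}\label{lem:patterns}
The thirteen vectors $f_A(w)$ are linearly independent. If
$f_A(x^1)+\dots+f_A(x^d)$ lies in the cone which they generate, then the
restriction of each $x^i$ to $A$ has the form $\alpha+\gamma w$, where
$\alpha,\gamma\in\bR$ and $w$ is a pattern.
\end{lemma}

\begin{proof}
The functions $1$, $w_l$ and $w_lw_{l'}$ are linear combinations of the entries
of $f_A(w)$. They span all functions on the set of patterns, which proves the
first statement.

For the second, note that a linear functional which vanishes on every $f_A(w)$,
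and is non-negative on every $f_A(x^i)$, must vanish on every $f_A(x^i)$. We use
this three times. The inequality $|s-t|^p\le2^q(|s-m|^p+|m-t|^p)$ is an equality
only when $m$ is the midpoint of $s$ and $t$. Applied to the two midpoints among
the base anchors, it shows that $x^i$ places them at $\alpha+\gamma t$, for
$t=-1,0,\frac12,1$. Next let $y$ be the position of a switch. Then
\eqref{eq:clarkson}, with $s=y-\alpha-\gamma/2$ and $t=\gamma/2$, is a fixed
linear functional of $f_A(x^i)$. It follows that the $l$th switch lies at
$\alpha+\gamma w_l$ for some $w\in\{0,1\}^8$. Finally,
\[
|\gamma w_l|^p+|\gamma w_{l'}|^p-|\gamma w_l-\gamma w_{l'}|^p
=2|\gamma|^pw_lw_{l'}\ge0,
\]
so this quantity vanishes whenever $l$ and $l'$ lie in different pairs.
\end{proof}

Let $\cS$ be the four-dimensional space of functions on $\bR$ spanned by
$|x-t|^p$, for $t=-1,0,\frac12,1$. The \emph{mass} of $g\in\cS$ is the sum of its
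four coefficients, that is, the limit of $g(x)/|x|^p$ at infinity. The function
\[
h(x)=|x-1|^p-|x|^p
\]
has mass zero and is strictly decreasing, and $|x-w_l|^p=|x|^p+w_lh(x)$.

Suppose that $g_0\in\cS$ has positive mass and attains its minimum at exactly two
points $\pm a_0$, where $a_0>0$. Write $\Delta g=g(a_0)-g(-a_0)$, and let
$\kappa>0$ and $g_1\in\cS$ satisfy
\begin{equation}\label{eq:tuning}
\kappa\,\Delta h=-2(2a_0)^p,\qquad \Delta g_1=(k-4)(2a_0)^p .
\end{equation}
The functions $g_0$ and $g_1$ will be specified later. Let $J$ be an integer with
$1\le J\le k-4$, and put
\[
I=\bigcup_{i=0}^J\big[i-\tfrac25,\ i+\tfrac25\big],\qquad
j(s)=i+2\quad\text{for } |s-i|\le\tfrac25 .
\]
For $s\in I$, $\tau>0$ and $x\in\bR^K$, define
\begin{align*}
G_s(x)&=\sum_{v\in K}(g_1+\kappa sh)(x_v)-\sum_{\{u,v\}\subset K}|x_u-x_v|^p,\\
F_{\tau,s}(x)&=\sum_{v\in K}g_0(x_v)+\tau G_s(x).
\end{align*}
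Let $M_{\tau,s}$ be the set of global minimisers of $F_{\tau,s}$, and let $M_s$ be
the set of vectors in $\{\pm a_0\}^K$ with exactly $j(s)$ positive entries. Real
numbers $s_1,\dots,s_8$ are \emph{admissible} if $s_w:=\sum_ls_lw_l$ lies in $I$
for every pattern $w$.

\begin{lemma}\label{lem:min}
\begin{enumerate}[label=(\roman*)]
\item As $\tau\to0$, the set $M_{\tau,s}$ converges to $M_s$ in the Hausdorff
metric, uniformly for $s\in I$.
\item If $\tau$ is sufficiently small then, for all admissible $s_1,\dots,s_8$,
the following set is facial:
\[
Z_\tau=\{(w,x)\in\bR^A\times\bR^K: w\text{ is a pattern},\ x\in M_{\tau,s_w}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $g_0$ has positive mass, the sets $M_{\tau,s}$ are non-empty and
uniformly bounded for small $\tau$. Suppose $\tau_i\to0$, $s^{(i)}\to s$ and
$x^i\to x$, where $x^i\in M_{\tau_i,s^{(i)}}$. Then $x$ minimises
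$\sum_vg_0(x_v)$, so $x\in\{\pm a_0\}^K$. For any $y\in\{\pm a_0\}^K$, the
minimality of $x^i$ gives $G_{s^{(i)}}(x^i)\le G_{s^{(i)}}(y)$. Hence $x$ minimises
$G_s$ on $\{\pm a_0\}^K$.

If $y\in\{\pm a_0\}^K$ has $j$ positive entries then, by \eqref{eq:tuning},
$G_s(y)$ is equal to $(2a_0)^p(j-2-s)^2$ plus a term which does not depend on $j$.
Thus $x\in M_s$. Since $M_{\tau,s}$ is invariant and $M_s$ is a single orbit, the
statement follows.

$(ii)$ There is a linear functional $\Omega$ on $\bR^E$ such that
$\Omega f(w,x)=F_{\tau,s_w}(x)$. To obtain it, weight the edges from each $v\in K$
to the base anchors by the coefficients of $g_0+\tau g_1$, and weight the edges
within $K$ by $-\tau$. Then, for each $l$, add $\tau\kappa s_l$ on the edge from $v$
to the $l$th switch, and subtract it on the edge from $v$ to the base anchor at
$0$. If all anchors are placed at one point $\alpha$, then $\Omega f$ takes the value
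\[
\lambda\sum_{v\in K}|x_v-\alpha|^p-\tau\sum_{\{u,v\}\subset K}|x_u-x_v|^p,
\]
where $\lambda$ is the mass of $g_0+\tau g_1$. For small $\tau$ we have
$\lambda>2^qk\tau$, and this value is positive unless the placement is constant.

Let $\rho\in\cone f(Z_\tau)$, and consider any expression of $\rho$ as a sum of
values of $f$. By Lemma~\ref{lem:patterns}, each term either comes from a placement
which is constant on $A$, or has the form $c\,f(w,x)$ with $c>0$. By the same lemma,
the total $c_w$ of the coefficients $c$ attached to a pattern $w$ is determined by
$\rho$. Therefore
\[
\Omega\rho\ \ge\ \sum_wc_w\min F_{\tau,s_w},
\]
with equality only if all terms of the first kind vanish and $(w,x)\in Z_\tau$ in all
terms of the second kind. Equality does hold, because $\rho\in\cone f(Z_\tau)$.
\end{proof}

The next lemma will be used to make the anti-symmetric orbit matrix invertible.

\begin{lemma}\label{lem:switch}
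Let $H,R_1,\dots,R_4$ be continuous functions on $I$, with $H$ nowhere zero. Suppose
that $H,sH,R_1,\dots,R_4$ are linearly independent. Then there are admissible
$s_1,\dots,s_8$ for which the $13\times13$ matrix with rows
\[
\big(R_1(s_w),\dots,R_4(s_w),\ H(s_w),\ w_1H(s_w),\dots,w_8H(s_w)\big)
\]
is invertible.
\end{lemma}

\begin{proof}
Let $U$ be the four-dimensional space spanned by the functions $R_i/H$. It contains
no non-zero affine function. Whenever $s,s',s+s'\in I$, define a functional on $U$ by
\[
D_{s,s'}\Phi=\Phi(s+s')-\Phi(s)-\Phi(s')+\Phi(0).
\]
Suppose all of these vanish at $\Phi$, and put $\psi=\Phi-\Phi(0)$. By continuity,
$\psi(s)=\gamma s$ on $[-\frac25,\frac25]$ for some $\gamma$. Since $\frac13$,
$\frac23$ and $1$ lie in $I$, we have $\psi(1)=3\psi(\frac13)=\gamma$. Hence
$\psi(s)=\gamma s$ on all of $I$, and so $\Phi=0$. It follows that four of the
functionals, say $D_{s_1,s_2},\dots,D_{s_7,s_8}$, have no common non-zero root in $U$.
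The numbers $s_1,\dots,s_8$ are admissible.

After division by $H(s_w)$, a relation between the columns takes the form
\[
\Phi(s_w)+c_0+\sum_{l=1}^8c_lw_l=0\qquad\text{for all patterns } w,
\]
where $\Phi\in U$. Taking the alternating sum over the four patterns supported in a
pair gives $D_{s_1,s_2}\Phi=\dots=D_{s_7,s_8}\Phi=0$. So $\Phi=0$, and then
$c_0=c_1=\dots=c_8=0$.
\end{proof}

\begin{lemma}\label{lem:66}
Let $Q$ be a finite invariant set of two-valued vectors whose restrictions to the
edges within $A$ include $f_A(w)$ for every pattern $w$. If the columns of $O(Q)$ are
independent, then $\dim\vspan Q\ge\binom n2-66$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:orbit}, all stresses lie in the space of invariant vectors,
which has dimension $\binom{12}2+12+1=79$. They are orthogonal to the averages of the
orbits in $Q$. These averages are invariant, and thirteen of them are linearly
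independent by Lemma~\ref{lem:patterns}. Hence $\dim Q^\perp\le66$.
\end{proof}

\subsection{Exponents less than two}

For $p<2$ we do not determine the sets $M_{\tau,s}$ exactly. Instead, we rescale the
edge space and pass to a limit.

\begin{theorem}[Dimension in $\ell_p$, $p<2$]\label{thm:small}
If $1<p<2$ and $n\ge17$ then $m_p(n)\ge\binom n2-66$.
\end{theorem}

\begin{proof}
Take $J=1$ and
\[
g_0(x)=|x-1|^p+|x+1|^p-2^q|x|^p .
\]
This function has mass $2-2^q>0$, and \eqref{eq:clarkson} shows that $a_0=1$. Near the
two minima,
\begin{equation}\label{eq:cusp}
g_0(\pm(1+y))=g_0(1)+|y|^p+e(y),
\end{equation}
where $e$ is analytic and $e(0)=e'(0)=0$.

The map $\cS\to\bR^3$, $g\mapsto(\Delta g,g'(1),g'(-1))$, is surjective. Indeed,
$|x|^p$ and $|x+1|^p$ have independent images, and the functional
$p\Delta g-2g'(1)-2g'(-1)$ vanishes on both, while it takes the value
$p2^{-p}(3^q-3)\neq0$ on $|x-\frac12|^p$. We may therefore choose $g_1$ to satisfy
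\eqref{eq:tuning} together with
\[
g_1'(1)=p2^q(k-2),\qquad g_1'(-1)=p(1-2^p).
\]
We may also choose $g_+,g_-\in\cS$ with images $(0,1,0)$ and $(0,0,-1)$ respectively.

Let $z\in M_s$ and $v\in K$, and put $\theta=2^q-1\in(0,1)$. Since $h'(1)=-p$ and
$h'(-1)=-p\theta$, the number $-p^{-1}z_v\,\partial_vG_s(z)$ equals $L_+(s)$ if $z_v=1$
and equals $L_-(s)$ if $z_v=-1$, where
\[
L_+(s)=\kappa s-2^q(j(s)-2),\qquad L_-(s)=1-\theta\kappa s+2^q(j(s)-2).
\]
Suppose $x\in M_{\tau,s}$ tends to $z$ as $\tau\to0$, and write $x_v=z_v(1+y_v)$. The
function $F_{\tau,s}$ is continuously differentiable, so by \eqref{eq:cusp},
\[
p\,y_v^{\langle q\rangle}+e'(y_v)+\tau z_v\,\partial_vG_s(x)=0 .
\]
As $q<1$, we have $e'(y)=o(|y|^q)$. With $r=1/q>1$, it follows that
\begin{equation}\label{eq:limit}
\tau^{-r}y_v\to L_\pm(s)^{\langle r\rangle}\qquad\text{when } z_v=\pm1 .
\end{equation}

We now define the linear map $\Lambda_\tau$. It preserves the entries on the edges
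within $A$ and within $K$. For each $v\in K$, it replaces the twelve entries of $f(w,x)$
on the edges from $v$ to $A$ by
\[
\frac{g_+(x_v)-g_+(1)}{\tau^{r}},\qquad
\frac{g_-(x_v)-g_-(1)}{\tau^{r}},\qquad
\frac{g_0(x_v)-g_0(1)}{\tau^{r+1}},
\]
followed by $h(x_v),\ w_1h(x_v),\dots,w_8h(x_v)$. These are linear combinations of the
entries of $f(w,x)$, since the entry on the edge between the base anchors at $0$ and $1$
is equal to $1$.

Note that $rp=r+1$. By \eqref{eq:cusp} and \eqref{eq:limit}, the three displayed entries
converge to $(L_+^{\langle r\rangle},0,|L_+|^{r+1})$ if $z_v=1$, and to
$(0,L_-^{\langle r\rangle},|L_-|^{r+1})$ if $z_v=-1$. So, for any admissible
$s_1,\dots,s_8$, Lemma~\ref{lem:min}$(i)$ shows that $\Lambda_\tau f(Z_\tau)$ converges to
a finite invariant set $Q$ of two-valued vectors, with one orbit for each pattern. Up to
the order of its columns, $O(Q)$ is the matrix of Lemma~\ref{lem:switch} with
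$H=\Delta h$ and
\begin{gather*}
R_1=L_+^{\langle r\rangle},\qquad R_2=-L_-^{\langle r\rangle},\\
R_3=|L_+|^{r+1}-|L_-|^{r+1},\qquad R_4=2^p(k-2j(s)).
\end{gather*}

To check the hypothesis of that lemma, suppose that $\sum_i\alpha_iR_i$ is affine on $I$.
Putting $t=\kappa s$, the function
\[
\alpha_1t^{\langle r\rangle}+\alpha_3|t|^{r+1}
-\alpha_2(1-\theta t)^r-\alpha_3(1-\theta t)^{r+1}
\]
is then affine near $0$. If $r$ is not an odd integer, then neither the odd function
$t^{\langle r\rangle}$ nor the even function $|t|^{r+1}$ is analytic at $0$. So
$\alpha_1=\alpha_3=0$, and then $\alpha_2=0$ because $r>1$. If $r$ is an odd integer then
$r\geq3$, and the coefficients of $t^{r+1}$, $t^{r-1}$ and $t^r$ give in turn
$\alpha_3=0$, $\alpha_2=0$ and $\alpha_1=0$. In both cases $\alpha_4=0$ as well, since
$j(s)$ is not affine on $I$.

Thus $s_1,\dots,s_8$ can be chosen so that $O(Q)$ is invertible. The theorem follows from
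Lemmas~\ref{lem:66}, \ref{lem:min}$(ii)$ and \ref{lem:count}$(ii)$.
\end{proof}

\subsection{Exponents greater than two}

For $p>2$ the minimisers are isolated and no rescaling is needed. The required linear
independence is now obtained by analytic continuation.

\begin{theorem}[Dimension in $\ell_p$, $p>2$]\label{thm:large}
If $2<p<\infty$ then $m_p(n)\ge\binom n2-66$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $\chi(t)=(1+t)^q+(1-t)^{\langle q\rangle}$. Then $\chi(0)=2$ and, since $q>1$, we have
$\chi'(t)>0$ for $t>0$. Take
\[
g_0(x)=\chi(\tfrac12)|x|^p-|x-1|^p-|x+1|^p .
\]
This function is even and has positive mass, and
\[
g_0'(x)=px^q\big(\chi(\tfrac12)-\chi(1/x)\big)\qquad\text{for } x>0 .
\]
Thus $a_0=2$ and $g_0''(\pm2)>0$. Take $g_1=\kappa_0h$, where $\kappa_0$ is determined by
\eqref{eq:tuning}.

Consider the following equations in $a$ and $b$, with parameters $\sigma,\mu,\nu$:
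\begin{equation}\label{eq:crit}
\begin{aligned}
g_0'(a)+\sigma h'(a)&=p(\nu-\mu)(a-b)^q,\\
g_0'(b)+\sigma h'(b)&=-p\mu(a-b)^q .
\end{aligned}
\end{equation}
By the implicit function theorem, for $(\sigma,\mu,\nu)$ in a small cube about the origin
they have a unique solution $(a,b)$ near $(2,-2)$, and it depends analytically on the
parameters. Let $\Psi(\sigma,\mu,\nu)\in\bR^6$ have as its entries the four differences
$g(a)-g(b)$, for $g$ in a basis of $\cS$ containing $h$, together with
\[
(\nu-2\mu)(a-b)^p\qquad\text{and}\qquad\sigma\,(h(a)-h(b)).
\]

We claim that these entries are linearly independent as functions of $(\sigma,\mu)$ when
$\nu=0$. In this case put $\zeta=-p\mu(a-b)^q$. Note that $h(1-x)=-h(x)$ and that $h'$ is
strictly decreasing on $(1,\infty)$. In particular $h'(-2)=h'(3)\neq h'(2)$, and so
\eqref{eq:crit} is equivalent to
\[
\sigma=-\frac{g_0'(a)-g_0'(b)}{h'(a)-h'(b)},\qquad
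\zeta=g_0'(a)+\sigma h'(a).
\]
Thus $(a,b)$ may be used as local coordinates in place of $(\sigma,\mu)$. A linear relation
takes the form
\[
g(a)-g(b)+\alpha\zeta\,(a-b)+\gamma\sigma\,(h(a)-h(b))=0,
\]
where $g\in\cS$ and $\alpha,\gamma\in\bR$. After multiplication by $h'(a)-h'(b)$, the left
side is analytic on the quadrant $a>1$, $b<-1$, and so it vanishes on the whole quadrant.

Now set $a=\frac12+y$ and $b=\frac12-y$, with $y$ large. Then $h'(a)=h'(b)$, $h(a)=-h(b)$
and $g_0'(a)>0>g_0'(b)$. We obtain
\[
\alpha y\,h'(\tfrac12+y)+\gamma\,h(\tfrac12+y)=0 .
\]
The binomial series gives
\[
h(\tfrac12+y)=-py^{p-1}-\tfrac14\tbinom p3y^{p-3}-\cdots,
\]
and $\binom p3\neq0$. Hence $\alpha(p-1)+\gamma=\alpha(p-3)+\gamma=0$, so $\alpha=\gamma=0$.

It follows that $g=\sum_t\lambda_t|x-t|^p$ takes a single constant value on the set
$|x|>1$. There we have
\[
g(x)=\sum_{i\ge0}\tbinom pi(-\sgn x)^i\,|x|^{p-i}\sum_t\lambda_tt^i .
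\]
Therefore $\sum_t\lambda_tt^i=0$ for $i=0,1,2,3$. (When $i=p=3$, compare the constant terms
for positive and negative $x$.) The Vandermonde determinant shows that $g=0$, and this
proves the claim.

By the claim and analyticity, there is an integer $J\ge1$, depending only on $p$, such that
the vectors
\begin{equation}\label{eq:jets}
\partial_\sigma^l\partial_\mu^i\Psi(0,0,0),\qquad 0\le l,i\le J,
\end{equation}
span $\bR^6$. Use this $J$ in the definition of $I$, and fix any $k\ge J+4$.

Since $p>2$, the function $F_{\tau,s}$ is twice continuously differentiable. For small
$\tau$ it is strictly convex on a cube of fixed size about each point of $M_s$. By
Lemma~\ref{lem:min}$(i)$, the set $M_{\tau,s}$ consists of exactly one point near each
$z\in M_s$. By uniqueness, this point is fixed by the stabiliser of $z$ in $\Sym(K)$. So it
has $j(s)$ entries equal to some $a$ near $2$, and its other entries are equal to some $b$
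near $-2$. The vanishing of the gradient of $F_{\tau,s}$ is the system \eqref{eq:crit} with
\begin{equation}\label{eq:param}
\sigma=\tau(\kappa_0+\kappa s),\qquad\mu=\tau j(s),\qquad\nu=\tau k .
\end{equation}

For small $\tau$, the entries of $\Psi$ evaluated at \eqref{eq:param} are linearly
independent functions of $s\in I$. Suppose instead that unit vectors $c_\tau\in\bR^6$ give
relations along a sequence $\tau\to0$. For each $j=2,\dots,J+2$, the analytic function
$\sigma\mapsto c_\tau\cdot\Psi(\sigma,\tau j,\tau k)$ vanishes on an interval, and hence
identically. So, for each $l$, the function
$\mu\mapsto c_\tau\cdot\partial_\sigma^l\Psi(0,\mu,\tau k)$ has $J+1$ zeros in
$[2\tau,(J+2)\tau]$. By Rolle's theorem, each of its first $J$ derivatives has a zero in
that interval. A limit point of the vectors $c_\tau$ is then orthogonal to all of the
vectors \eqref{eq:jets}, which is a contradiction.

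Fix a sufficiently small $\tau$. Let $H=h(a)-h(b)$, let $R_1,R_2,R_3$ be the other three
differences $g(a)-g(b)$ in $\Psi$, and let $R_4=(k-2j(s))(a-b)^p$. By the previous
paragraph, these functions of $s$ satisfy the hypothesis of Lemma~\ref{lem:switch}. Choose
$s_1,\dots,s_8$ as in that lemma. Then $Z_\tau$ is finite and facial, and $Q=f(Z_\tau)$ is
an invariant set of two-valued vectors. The column of $O(Q)$ for the $l$th switch has
entries $|a|^p-|b|^p+w_lH$. Invertible column operations therefore transform $O(Q)$ into
the matrix of Lemma~\ref{lem:switch}. The theorem follows from Lemmas~\ref{lem:66} and
\ref{lem:count}$(i)$.
\end{proof}

\section{Further remarks}

No attempt has been made to optimise the numbers $600$ and $66$. It would be interesting to
find the least $n\geq5$ for which $m_1(n)>\binom{n-2}2$, and the least $n$ from which
Theorem~\ref{thm:one} holds.

In Section~\ref{Sect:p} the anti-symmetric stresses are eliminated entirely, and the whole
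loss comes from invariant stresses. Removing it by the present method would require the
anchors to be governed by the same single inequality as the other vertices, as they are in
Section~\ref{Sect:one}. We do not know whether $m_p(n)=\binom n2-1$ for every fixed finite
$p\ne2$ and all large $n$.

Finally, the $\ell_\infty$ norm behaves quite differently. Every metric space with $n$
points embeds isometrically in $\ell_\infty^{n-1}$, and the length of a bar is a maximum
over the coordinates rather than a sum. The arguments given here do not apply to the
corresponding problem, for which see \cite{ball,wit}.

\begin{thebibliography}{99}

\bibitem{ball} K.~Ball, \emph{Isometric embedding in $l_p$-spaces}, European J. Combin.
\textbf{11} (1990), 305--311.

\bibitem{cl} J.~A.~Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc.
\textbf{40} (1936), 396--414.

\bibitem{dl} M.~Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}, Algorithms and
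Combinatorics 15, Springer, 1997.

\bibitem{dk} P.~J.~di~Dio and M.~Kummer, \emph{The multidimensional truncated moment
problem: Carath\'eodory numbers from Hilbert functions}, Math. Ann. \textbf{380} (2021),
267--291.

\bibitem{fhjv} S.~Fiorini, T.~Huynh, G.~Joret and A.~Varvitsiotis, \emph{The excluded
minors for isometric realizability in the plane}, arXiv:1511.08054.

\bibitem{hr} O.~Hanner and H.~R{\aa}dstr\"om, \emph{A generalization of a theorem of
Fenchel}, Proc. Amer. Math. Soc. \textbf{2} (1951), 589--593.

\bibitem{kg} R.~D.~Kangwai and S.~D.~Guest, \emph{Symmetry-adapted equilibrium matrices},
Internat. J. Solids Structures \textbf{37} (2000), 1525--1548.

\bibitem{ks} D.~Kitson and B.~Schulze, \emph{Motions of grid-like reflection frameworks},
arXiv preprint, September 2017.

\bibitem{lam} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J.
Math. \textbf{8} (1958), 459--466.

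\bibitem{oai} OpenAI, \emph{Subpolynomial dimension reduction in $L_p$}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{sch} B.~Schulze, \emph{Block-diagonalized rigidity matrices of symmetric
frameworks and applications}, arXiv:0906.3377.

\bibitem{wit} H.~S.~Witsenhausen, \emph{Minimum dimension embedding of finite metric
spaces}, J. Combin. Theory Ser. A \textbf{42} (1986), 184--199.

\end{thebibliography}

\end{document}
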